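\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\bar{\mu}}

\begin{document}

\title[Equidistribution without weak subconvexity]{Equidistribution of cusp forms in the level aspect without weak subconvexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nelson's theorem that the mass of a holomorphic newform of large squarefree level, pushed forward to the modular curve of level $1$, becomes equidistributed. The weight may vary too, so the theorem of Holowinsky and Soundararajan is included.

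Earlier proofs combine a sieve bound with Soundararajan's weak subconvexity theorem. We show that the latter is not needed. When the sieve gives no saving, the coefficients of the relevant $L$-functions are so small that the triangle inequality suffices. When it does give a saving, a Chebyshev-type estimate and an invariance argument finish the proof. The sieve step itself reduces to a single shifted sum, which we bound by inclusion--exclusion.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of result}
One expects a Hecke eigenform of large conductor to be spread evenly over the surface on which it lives. Let $f$ be a holomorphic newform of weight $k$ on $\Gamma_0(q)$, and put $d\mu=y^{-2}\,dx\,dy$. The \emph{mass} of $f$ is the measure $y^k|f(z)|^2\,d\mu$ on $Y_0(q)=\Gamma_0(q)\backslash\mathbb H$. We write $\mu_f$ for its image under $Y_0(q)\to Y_0(1)$.

Holowinsky and Soundararajan \cite{HS} showed that $\mu_f$ equidistributes when $q=1$ and $k\to\infty$, a holomorphic analogue of a conjecture of Rudnick and Sarnak \cite{RS}. Kowalski, Michel and VanderKam \cite[Conj.~1.5]{KMV} predicted the same for fixed $k$ and $q\to\infty$, and Nelson \cite{N} confirmed this for squarefree $q$. We give a simpler proof of his result.

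\begin{theorem}[Nelson]\label{thm:main}
Along any sequence of newforms $f$ of weight $k$ and squarefree level $q$ with $qk\to\infty$, we have
\[
\frac{\mu_f(\phi)}{\mu_f(1)}\longrightarrow\frac{\mu(\phi)}{\mu(1)}\qquad\text{for every }\phi\in C_c(Y_0(1)).
\]
\end{theorem}

\begin{remark}
The case of fixed $k$ is \cite[Theorem 1.3]{N}, and the version above is the hybrid strengthening noted in that paper. These statements assert no rate of convergence, and we do not pursue one. For rates, and for general levels, see \cite{NPS,Wa}.
\end{remark}

\subsection{A brief review of earlier work}
The proof in \cite{N}, like that in \cite{HS}, plays two estimates against each other. The first, due to Holowinsky \cite{H}, expresses $\mu_f(\phi)$ through shifted sums of the Hecke eigenvalues $\lambda(n)$ of $f$ and sieves those sums in absolute value. As observed in \cite[(1.2)]{HS}, it gives a saving unless $|\lambda(p)|$ is close to $1$ for most primes $p\le qk$. The second expresses $\mu_f(\phi)$ through $L$-values, by the Rankin--Selberg method or the formula of Watson and Ichino \cite{W,I}, and applies Soundararajan's weak subconvexity theorem \cite{S1}. That theorem exhibits cancellation in the coefficients of a general $L$-function by way of Lipschitz estimates for mean values of multiplicative functions.

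Weak subconvexity in fact enters twice, since it also controls the main term in Holowinsky's estimate. It remains an ingredient of the later treatments known to us, among them \cite{NPS,Wa} and Zenz's recent adaptation to Maass forms \cite{Z}. (We have not seen Iwaniec's unpublished course notes on the subject.)

\subsection{What is simpler in this paper}
We keep the division into two cases, and we keep the Watson--Ichino formula. The changes are as follows.

\begin{enumerate}
\item \emph{No cancellation in $L$-functions is needed.} For $p\nmid q$, the $p$th coefficient of $L(s,\ad f)$ is $\lambda(p)^2-1$. It is therefore small in exactly the case that defeats the sieve. In that case it is enough to bound the approximate functional equation term by term (Lemma \ref{lem:Lvalues}). This removes one use of weak subconvexity.

\item \emph{No main term is evaluated in the sieve case.} The sieve shows that any limit measure is invariant under $z\mapsto z+b$ for all real $b$. Being modular as well, it is a multiple of $\mu$. An upper bound of Chebyshev type shows that no mass escapes. This removes the other use of weak subconvexity, along with Holowinsky's auxiliary unfolding and its Bessel integrals.

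\item \emph{All cusps are treated at once.} In \cite{N} each divisor of $q$ contributes a shifted sum of its own length, and adding them up requires a lemma on the distribution of divisors \cite[Lemma 3.15]{N}. One application of Cauchy--Schwarz merges them into a single shifted sum (Proposition \ref{prop:reduce}).

\item \emph{The two remaining technical steps become short.} The shifted sum is bounded, uniformly in the shift, without appeal to any sieve theorem (Lemma \ref{lem:sieve}). For the $p$-adic integral evaluated exactly in \cite[Lemma 4.4]{N}, two terms and a trivial bound suffice (Lemma \ref{lem:local}).
\end{enumerate}

Several ingredients are borrowed. Testing against Poincar\'e series goes back to Luo and Sarnak \cite{LS}, and the use of Atkin--Lehner operators at the cusps is from \cite{N}. Identifying a limit up to a scalar and then excluding escape of mass is the pattern of \cite{L,S2}. Lemma \ref{lem:L1} was predicted in the remark after \cite[Lemma 2]{HS}; its proof is a standard argument, given in the same form for Maass forms in \cite[Lemma 3.1]{Z}. Lemma \ref{lem:sieve} is essentially \cite[Theorem 3.10]{N}, and sharper bounds are known \cite{He}. Our proof of it is Brun's pure sieve followed by H\"older's inequality, which is also used in \cite{Z} to separate large primes. Upper bounds for local triple product integrals in much greater generality appear in \cite{N2}.

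None of these results is assumed below. We use only the standard facts of \S\ref{sec:background} and the formulas quoted in \S\ref{sec:triple}.

\subsection{Plan for the paper}
Section \ref{sec:background} collects background. Sections \ref{sec:main} and \ref{sec:watson} prove the two complementary estimates, and \S\ref{sec:proof} combines them.

\subsection{Notation and conventions}
Let $\Gamma=\SL_2(\mathbb Z)$, let $\Gamma_\infty$ be the stabilizer of $\infty$, and put $e(x)=e^{2\pi ix}$. Throughout, $q$ is squarefree, $k\ge2$ is even, and $Q=qk$ is large. Implied constants are absolute unless a dependence is indicated. We write $\tau(n)$ and $\omega(n)$ for the number of divisors and of distinct prime divisors of $n$.

Let $\bmu=\mu/\mu(1)$ and $\bmu_f=\mu_f/\mu_f(1)$ be the normalized measures on $Y_0(1)$. We write
\[
d\bmu_f=\rho\,d\mu,\qquad \rho(z)=\sum_{l\in\mathbb Z}\rho_l(y)e(lx),
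\]
where $\rho$ is a smooth $\Gamma$-invariant function depending on $f$. For $Y>0$ put
\[
M_f(l,Y)=\int_Y^\infty|\rho_l(y)|\,\frac{dy}{y^2}.
\]
If $Y\ge1$, then $M_f(0,Y)$ is the $\bmu_f$-measure of the part of $Y_0(1)$ above height $Y$.

\subsection{Two forms of Weyl's criterion}
\begin{lemma}\label{lem:weyl}
Consider a sequence of newforms such that $\sup_f M_f(0,Y)\to0$ as $Y\to\infty$. Then $\bmu_f\to\bmu$ weakly if either of the following holds along the sequence.
\begin{enumerate}
\item[(A)] $M_f(l,Y)\to0$ for all fixed $l\ne0$ and $Y>0$.
\item[(B)] $\bmu_f(\phi)\to\bmu(\phi)$ for every Maass eigencuspform and every incomplete Eisenstein series $\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence is tight, so we may assume that it converges, against bounded continuous functions, to a probability measure $\nu$. We must show that $\nu=\bmu$.

Assume (A), and lift $\nu$ to a $\Gamma$-invariant Radon measure $\tilde\nu$ on $\mathbb H$. For $\Psi\in C_c(0,\infty)$ and $l\ne0$,
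\[
\int_{\Gamma_\infty\backslash\mathbb H}\Psi(y)e(-lx)\,d\tilde\nu=\lim\int_0^\infty\Psi(y)\rho_l(y)\,\frac{dy}{y^2}=0 .
\]
Hence $\tilde\nu$ is invariant under all real translations. These and $z\mapsto-1/z$ generate $\mathrm{PSL}_2(\mathbb R)$, so $\tilde\nu$ is a multiple of $\mu$, and $\nu=\bmu$.

Case (B) is the usual spectral criterion (see \cite[Ch.~3--4]{Iw}). Smoothing $\nu-\bmu$ by a smooth compactly supported point-pair invariant gives a function of uniformly moderate growth with zero constant term. Such a function is cuspidal and square-integrable. It is orthogonal to all Maass eigencuspforms, so it vanishes. Thus $\nu=\bmu$.
\end{proof}

\section{Background on automorphic forms and multiplicative functions}\label{sec:background}

\subsection{Holomorphic newforms}
We scale $f$ so that
\[
f(z)=\sum_{n\ge1}\lambda(n)n^{(k-1)/2}e(nz),\qquad\lambda(1)=1.
\]
The function $\lambda$ is real and multiplicative, and $|\lambda|\le\tau$ by Deligne \cite{D}. By \cite[Theorem 3]{AL}, we have $\lambda(p^j)^2=p^{-j}$ for $p\mid q$, and $y^k|f(z)|^2$ is invariant under the Atkin--Lehner matrices. These are the matrices $\left(\begin{smallmatrix}d*&*\\q*&d*\end{smallmatrix}\right)$ of determinant $d$, where $d\mid q$ and each $*$ is an integer.

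We shall work with the multiplicative function
\[
g(n)=\sum_{r\mid(n,q)}\lambda(n/r)^2 .
\]
For $j\ge1$ we have $g(p^j)=\lambda(p^j)^2$ if $p\nmid q$, and $g(p^j)=p^{1-j}+p^{-j}$ if $p\mid q$. Thus $0\le g\le\tau^2$. The two cases of the proof are distinguished by the size of
\[
D=D(f)=\sum_{p\le Q}\frac{\bigl(\sqrt{g(p)}-1\bigr)^2}{p}.
\]

\subsection{Maass eigencuspforms and Eisenstein series}
See \cite{Iw} for the following. A Maass eigencuspform $\phi$ of level $1$ is even or odd under $z\mapsto-\bar z$, and has Laplace eigenvalue $\frac14+t_\phi^2$ with $t_\phi$ real. Write its Hecke eigenvalues at primes as $\lambda_\phi(p)=\beta_p+\beta_p^{-1}$. Then
\begin{equation}\label{eq:maass}
|\beta_p|^{\pm1}\le p^{1/4},\qquad\sum_{n\le x}\lambda_\phi(n)^2\ll_\phi x .
\end{equation}
The first bound follows from \cite{GJ}, and the second is \cite[Theorem 3.2]{Iw}.

The Eisenstein series $E(s,z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Im(\gamma z)^s$ continues to $\Re s\ge\frac12$, where its only pole is a simple one at $s=1$ with residue $3/\pi=1/\mu(1)$. For $\Psi\in C_c^\infty(0,\infty)$, the transform $\hat\Psi(s)=\int_0^\infty\Psi(y)y^{-s-1}dy$ decays rapidly on vertical lines. The incomplete Eisenstein series $\phi(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\Psi(\Im\gamma z)$ satisfies
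\begin{equation}\label{eq:incomplete}
\phi(z)=\bmu(\phi)+\int_{(1/2)}\hat\Psi(s)E(s,z)\,\frac{ds}{2\pi i}.
\end{equation}

\subsection{$L$-functions}
For $p\nmid q$ write $\lambda(p)=\alpha+\alpha^{-1}$ and set $(\alpha_{1,p},\alpha_{2,p},\alpha_{3,p})=(\alpha^2,1,\alpha^{-2})$. For $p\mid q$ let this triple be $(1/p,0,0)$. In both cases
\[
|\alpha_{i,p}|\le1,\qquad\alpha_{1,p}+\alpha_{2,p}+\alpha_{3,p}=g(p)-1 .
\]
With $\phi$ an even Maass eigencuspform, we have
\[
L(s,\ad f)=\prod_{p,i}(1-\alpha_{i,p}p^{-s})^{-1},\qquad
L(s,\ad f\times\phi)=\prod_{p,i,\pm}(1-\alpha_{i,p}\beta_p^{\pm1}p^{-s})^{-1}.
\]
A comparison of Euler factors, including those at $p\mid q$, gives
\begin{equation}\label{eq:dirichlet}
\sum_{n\ge1}\frac{g(n)}{n^s}=\frac{\zeta(s)}{\zeta(2s)}L(s,\ad f).
\end{equation}

Twisting $f$ by a character ramified at $p$ makes its conductor divisible by $p^2$. So $f$ is not dihedral, and $\ad f$ is cuspidal on $\GL_3$ \cite{GJ}. Put $\Gamma_{\mathbb R}(s)=\pi^{-s/2}\Gamma(s/2)$ and $G(s)=\Gamma_{\mathbb R}(s+1)\Gamma_{\mathbb R}(s+k-1)\Gamma_{\mathbb R}(s+k)$. The functions
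\[
\Lambda(s)=q^sG(s)L(s,\ad f)\quad\text{and}\quad q^{2s}G(s+it_\phi)G(s-it_\phi)L(s,\ad f\times\phi)
\]
are entire of order $1$ and invariant up to sign under $s\mapsto1-s$; see \cite{GJ,JPSS} and \cite[\S5.12]{IK}.

If $L(s)=\sum b(n)n^{-s}$ is either of these $L$-functions, the approximate functional equation \cite[Theorem 5.3, Proposition 5.4]{IK} gives
\begin{equation}\label{eq:afe}
L(\tfrac12+it)\ll\sum_{n\ge1}\frac{|b(n)|}{\sqrt n}\min\Bigl(1,\frac{C}{n^2}\Bigr),
\end{equation}
where $C$ is the analytic conductor. We have $C\ll Q^2(1+|t|)^3$ for $L(\frac12+it,\ad f)$, and $C\ll_\phi Q^4$ for $L(\frac12,\ad f\times\phi)$.

Finally, there is an absolute $c>0$ such that
\begin{equation}\label{eq:zerofree}
L(s,\ad f)\ne0\qquad\text{for }|s-1|\le c/\log Q .
\end{equation}
This is the classical zero-free region \cite[Theorem 5.44]{IK}, together with the exclusion of an exceptional zero for nondihedral forms by Goldfeld, Hoffstein and Lieman \cite[Appendix]{HL}.

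\subsection{Multiplicative functions}
Let $w$ be multiplicative with $0\le w\le\tau^B$, and put
\[
P_w(x)=\exp\sum_{p\le x}\frac{w(p)-1}{p}.
\]
For all $x,X>0$ and $\eps>0$ we have
\begin{equation}\label{eq:mean}
\sum_{n\le x}w(n)\ll_B xP_w(x),\qquad
P_w(x)\ll_{B,\eps}\Bigl(\frac xX+\frac Xx\Bigr)^{\eps}P_w(X).
\end{equation}
The first estimate is classical \cite[Theorem 01]{HT}. Indeed, for $x\ge2$, the inequality $\log x\le x/n+\sum_{p^j\|n}\log p^j$ and Chebyshev's bound give
\[
\log x\sum_{n\le x}w(n)\le\sum_{m\le x}w(m)\Bigl(\frac xm+\sum_{p^j\le x/m}w(p^j)\log p^j\Bigr)\ll_Bx\sum_{m\le x}\frac{w(m)}m,
\]
and the last sum is $\ll_BP_w(x)\log x$. The second estimate holds because Mertens' theorem gives $\sum_{u<p\le v}1/p\le\log(1+\log(v/u))+O(1)$ for $0<u\le v$.

We also recall that, for large $x$,
\begin{equation}\label{eq:primediv}
\sum_{p\mid h}\frac1p\ll\log\log\log x\qquad(1\le h\le x),
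\end{equation}
as one sees by splitting the sum at $p=\log x$.

\section{Main estimates}\label{sec:main}
The goal of this section is the following.

\begin{theorem}\label{thm:fourier}
We have
\begin{align}
M_f(0,Y)&\ll Y^{-1/2}&&(Y\ge1),\label{eq:tight}\\
M_f(l,Y)&\ll_{l,Y,\eps}(\log Q)^\eps e^{-D}&&(l\ne0,\ Y>0).\label{eq:offdiag}
\end{align}
\end{theorem}

\subsection{Reduction to a shifted sum}
\begin{proposition}\label{prop:reduce}
For $l\in\mathbb Z$ and $Y>0$ we have $\rho_l=\rho_{-l}$ and
\begin{equation}\label{eq:reduce}
M_f(l,Y)\ll\frac1{QL(1,\ad f)}\sum_{n\ge1}\sqrt{g(n)g(n+q|l|)}\,\min\Bigl(1,\frac{Q^2}{n^2Y^2}\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{eq:rs}
\bmu_f(E(s,\cdot))=\frac{2\pi^2}q\Bigl(\frac q{4\pi}\Bigr)^s\frac{\Gamma(s+k-1)}{\Gamma(k)}\frac{\zeta(s)}{\zeta(2s)}\frac{L(s,\ad f)}{L(1,\ad f)}.
\end{equation}
\end{proposition}

\begin{proof}
Put $F(z)=y^k|f(z)|^2$, so that $\mu_f(1)\rho(z)=\sum_{\gamma\in\Gamma_0(q)\backslash\Gamma}F(\gamma z)$. The cosets correspond, through their bottom rows, to the points of $\mathbb P^1(\mathbb Z/q\mathbb Z)$.

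For each factorization $q=dr$ choose $\gamma_d\in\Gamma$ with bottom row $(r,d)$. The bottom row of $\gamma_d\left(\begin{smallmatrix}1&j\\0&1\end{smallmatrix}\right)$ is $(0:1)$ modulo $r$ and $(1:j)$ modulo $d$. So these matrices, with $d\mid q$ and $j\bmod d$, represent each coset once. Since $\gamma_d\left(\begin{smallmatrix}d&0\\0&1\end{smallmatrix}\right)$ is an Atkin--Lehner matrix,
\[
\mu_f(1)\rho(z)=\sum_{d\mid q}\ \sum_{j\bmod d}F\Bigl(\frac{z+j}d\Bigr).
\]
By the Fourier expansion of $f$, the inner sum equals
\[
y\sum_{m'\equiv m\ (d)}\lambda(m)\lambda(m')\Bigl(\frac{y\sqrt{mm'}}d\Bigr)^{k-1}e^{-2\pi(m+m')y/d}\,e\Bigl(\frac{(m'-m)x}d\Bigr).
\]
This is even in $x$, so $\rho_l=\rho_{-l}$ and we may take $l\ge0$. Substituting $n=rm$ and $n'=rm'$, we obtain
\begin{equation}\label{eq:coefficient}
\mu_f(1)\rho_l(y)=y\sum_{\substack{n\ge1\\n'=n+ql}}c(n,n')\Bigl(\frac{y\sqrt{nn'}}q\Bigr)^{k-1}e^{-2\pi(n+n')y/q},
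\end{equation}
where $c(n,n')=\sum_{r\mid(n,q)}\lambda(n/r)\lambda(n'/r)$. We have $c(n,n)=g(n)$. Since $(n,q)=(n',q)$, Cauchy--Schwarz gives
\[
|c(n,n')|\le\sqrt{g(n)g(n')}.
\]

Unfolding and \eqref{eq:coefficient} give, for $\Re s>1$,
\[
\mu_f(E(s,\cdot))=\mu_f(1)\int_0^\infty\rho_0(y)y^{s-2}\,dy=\frac{\Gamma(s+k-1)}{(4\pi)^{k-1}}\Bigl(\frac q{4\pi}\Bigr)^s\sum_{n\ge1}\frac{g(n)}{n^s}.
\]
Inserting \eqref{eq:dirichlet} and taking residues at $s=1$, we find that
\begin{equation}\label{eq:norm}
\mu_f(1)=\frac{\Gamma(k)}{(4\pi)^{k-1}}\frac{qL(1,\ad f)}{2\pi^2}.
\end{equation}
Now \eqref{eq:rs} follows by analytic continuation.

For \eqref{eq:reduce}, use $\sqrt{nn'}\le(n+n')/2$ and substitute $t=2\pi(n+n')y/q$, noting that $t\ge ny/q$. This gives
\begin{align*}
\int_Y^\infty\Bigl(\frac{y\sqrt{nn'}}q\Bigr)^{k-1}e^{-2\pi(n+n')y/q}\,\frac{dy}y
&\le\frac1{(4\pi)^{k-1}}\int_{nY/q}^\infty t^{k-2}e^{-t}\,dt\\
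&\le\frac{\Gamma(k-1)}{(4\pi)^{k-1}}\min\Bigl(1,\frac{Q^2}{n^2Y^2}\Bigr),
\end{align*}
because $\int_T^\infty t^{k-2}e^{-t}dt\le\min(\Gamma(k-1),T^{-2}\Gamma(k+1))$. Combining this with \eqref{eq:coefficient} and \eqref{eq:norm} proves \eqref{eq:reduce}.
\end{proof}

\subsection{A lower bound for the norm}
For \eqref{eq:tight} it is important that the next bound loses only a constant factor.

\begin{lemma}\label{lem:L1}
We have $L(1,\ad f)\gg P_g(Q)$.
\end{lemma}

\begin{proof}
Write $L(s)=L(s,\ad f)$, $\eta=c/\log Q$ and $\sigma_0=1+\eta$, and let $1\le\sigma\le\sigma_0$. The Hadamard factorization \cite[Theorem 5.6]{IK} and Stirling's formula give
\[
\sum_\xi\frac{\sigma-\Re\xi}{|\sigma-\xi|^2}=\frac{\Lambda'}\Lambda(\sigma)=\frac{L'}L(\sigma)+O(\log Q),
\]
where $\xi$ runs over the zeros of $\Lambda$. These have $\Re\xi\le1$, so $|\sigma-\xi|\ge|1-\xi|\ge\eta$ by \eqref{eq:zerofree}. Hence $|\sigma_0-\xi|\le2|\sigma-\xi|$, and the sum over zeros is at most $4$ times its value at $\sigma_0$. The Euler product gives $(L'/L)(\sigma_0)\ll1/\eta$. Therefore $L'/L\ll\log Q$ on $[1,\sigma_0]$, and
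\[
\log L(1)=\log L(\sigma_0)+O(1)=\sum_p\frac{g(p)-1}{p^{1+\eta}}+O(1)=\log P_g(Q)+O(1).
\]
The last step uses $\sum_{p\le Q}(1-p^{-\eta})/p+\sum_{p>Q}p^{-1-\eta}\ll1$.
\end{proof}

\subsection{A bound for shifted sums}
\begin{lemma}\label{lem:sieve}
Let $a$ be multiplicative with $0\le a\le\tau$. For $x\ge3$ and integers $1\le h\le x$,
\[
\sum_{n\le x}a(n)a(n+h)\ll_\eps x(\log x)^\eps P_a(x)^2 .
\]
\end{lemma}

\begin{proof}
We may assume that $x$ is large. Put $J=20\log\log x$, and let $\mathcal P$ be the set of primes $p\le x^{1/(4J)}$ not dividing $h$. By \eqref{eq:primediv} and Mertens' theorem,
\begin{equation}\label{eq:omitted}
\sum_{p\le2x,\ p\notin\mathcal P}\frac1p\ll\log\log\log x .
\end{equation}
Factor $a=a_0a_1$, where $a_0(n)$ is the product of $a(p)$ over those $p\in\mathcal P$ with $p\,\|\,n$, and $a_1(n)$ is the product of $a(p^j)$ over all other $p^j\,\|\,n$. We first estimate $S_0=\sum_{n\le x}a_0(n)a_0(n+h)$.

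Let $d$ run over the squarefree products of primes in $\mathcal P$. Put $\theta(d)=\prod_{p\mid d}(a(p)-1)$, so that $|\theta(d)|\le1$. Let $\chi_d(n)$ be $1$ if $p\,\|\,n(n+h)$ for all $p\mid d$, and $0$ otherwise. No prime of $\mathcal P$ divides both $n$ and $n+h$. Therefore
\[
a_0(n)a_0(n+h)=\prod_{p\in\mathcal P}\bigl(1+\theta(p)\chi_p(n)\bigr)=\sum_d\theta(d)\chi_d(n),
\]
and $\chi_d$ has period $d^2$ and mean value $\delta(d)=\prod_{p\mid d}2(p-1)/p^2$.

We replace each $\sum_{n\le x}\chi_d(n)$ by $x\delta(d)$. If $\omega(d)\le J$, then $d\le x^{1/4}$ and the error is $O(d^2)$, for a total of $O(x^{3/4})$. For the other $d$ we have $1\le2^{\omega(d)-J}$, so their total error is at most
\[
2^{-J}\sum_d2^{\omega(d)}\Bigl(\sum_{n\le x}\chi_d(n)+x\delta(d)\Bigr)
\le2^{-J}\Bigl(\sum_{n\le x}3^{\omega(n)+\omega(n+h)}+x\prod_{p\le x}\Bigl(1+\frac4p\Bigr)\Bigr).
\]
By Cauchy--Schwarz and \eqref{eq:mean} with $w=9^\omega$, this is $\ll2^{-J}x(\log x)^8\ll x(\log x)^{-5}$. Using \eqref{eq:omitted} and $P_a(x)\gg1/\log x$, we conclude that
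\[
S_0=x\prod_{p\in\mathcal P}\bigl(1+\theta(p)\delta(p)\bigr)+O\bigl(x(\log x)^{-5}\bigr)\ll xP_a(x)^2(\log\log x)^{O(1)}.
\]

It remains to restore $a_1$. For $A\ge2$, H\"older's inequality followed by Cauchy--Schwarz gives
\[
\sum_{n\le x}a(n)a(n+h)\le S_0^{1-1/A}\Bigl(\sum_{n\le2x}a_0(n)^2a_1(n)^{2A}\Bigr)^{1/A}.
\]
The multiplicative function $a_0^2a_1^{2A}$ is at most $\tau^{2A}$, and is at most $4$ at each prime of $\mathcal P$. By \eqref{eq:mean} and \eqref{eq:omitted}, the last sum is $\ll_Ax(\log x)^4\ll xP_a(x)^2(\log x)^6$. The lemma follows on taking $A>6/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
We use the inequality
\[
\min(1,X^2/n^2)\le4\sum_{j\ge0}4^{-j}\mathbf 1_{n\le2^jX}.
\]
For $l=0$ and $Y\ge1$, take $X=Q/Y$. By \eqref{eq:mean} with $\eps=\frac12$, the sum in \eqref{eq:reduce} is
\[
\ll\sum_{j\ge0}4^{-j}\,\frac{2^jQ}Y\,(2^jY)^{1/2}P_g(Q)\ll QY^{-1/2}P_g(Q).
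\]
Lemma \ref{lem:L1} now gives \eqref{eq:tight}.

For $l\ne0$, take $X=|l|Q$, so that the weight in \eqref{eq:reduce} is $\ll_Y\min(1,X^2/n^2)$. Apply Lemma \ref{lem:sieve} with $a=\sqrt g$, $h=q|l|$ and $x=2^jX$. By the second part of \eqref{eq:mean}, the sum in \eqref{eq:reduce} is $\ll_{l,Y,\eps}Q(\log Q)^\eps P_a(Q)^2$. Since $2(a-1)-(a^2-1)=-(a-1)^2$, we have
\[
P_a(Q)^2/P_g(Q)=e^{-D}.
\]
So Lemma \ref{lem:L1} gives \eqref{eq:offdiag}.
\end{proof}

\section{An application of Watson's formula}\label{sec:watson}
We now prove an estimate that is useful when $D$ is small. In this section implied constants may depend on $\phi$.

\begin{theorem}\label{thm:periods}
If $\phi$ is a Maass eigencuspform or an incomplete Eisenstein series, then
\[
\bmu_f(\phi)-\bmu(\phi)\ll e^{12D}(\log Q)^{-1/9}.
\]
\end{theorem}

\subsection{Termwise bounds for $L$-values}
\begin{lemma}\label{lem:Lvalues}
Put $\Delta=e^{9D/2}(\log Q)^{-1/2}$. For real $t$ and even Maass eigencuspforms $\phi$,
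\[
L(\tfrac12+it,\ad f)\ll(1+|t|)^3Q^{1/2}\Delta,\qquad L(\tfrac12,\ad f\times\phi)\ll Q\Delta .
\]
\end{lemma}

\begin{proof}
Let $b(n)$ be the Dirichlet coefficients. Put $X=Q$ in the first case and $X=Q^2$ in the second. Let $w$ be the multiplicative function supported on squarefree integers with $w(p)=(g(p)-1)^2$. Since $\sqrt{g(p)}\le2$,
\[
w(p)\le9\bigl(\sqrt{g(p)}-1\bigr)^2\le9 .
\]
As $\sum_{Q<p\le Q^2}1/p\ll1$, it follows that $P_w(X)\ll\Delta^2$.

For squarefree $u$, we have $|b(u)|=\sqrt{w(u)}$ in the first case and $|b(u)|=\sqrt{w(u)}\,|\lambda_\phi(u)|$ in the second. By Cauchy--Schwarz, \eqref{eq:maass} and \eqref{eq:mean}, we obtain for all $x>0$
\begin{equation}\label{eq:partial}
\sum_{\substack{u\le x\\u\text{ squarefree}}}|b(u)|\ll xP_w(x)^{1/2}\ll x\Bigl(\frac xX+\frac Xx\Bigr)^{1/8}\Delta .
\end{equation}

Each positive integer is a product of coprime factors $u$ and $v$, with $u$ squarefree and $v$ squarefull. By \eqref{eq:maass} we have $b(v)\ll_\eps v^{1/4+\eps}$. Since $\sum_vv^{-\sigma}$ converges for $\sigma>\frac12$, this gives $\sum_v|b(v)|v^{-7/8}\ll1$. Applying \eqref{eq:partial} at $x/v$ and summing over $v$, we see that its final bound holds for the full sum $\sum_{n\le x}|b(n)|$.

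Splitting into the ranges $2^{j-1}X<n\le2^jX$ now gives
\[
\sum_{n\ge1}\frac{|b(n)|}{\sqrt n}\min\Bigl(1,\frac{X^2}{n^2}\Bigr)\ll X^{1/2}\Delta\sum_{j\in\mathbb Z}2^{j/2+|j|/8}\min(1,4^{-j})\ll X^{1/2}\Delta .
\]
Both claims follow from \eqref{eq:afe}.
\end{proof}

\subsection{The triple product formula}\label{sec:triple}
Let $\phi$ be an even Maass eigencuspform and let $p\mid q$. Give $G_p=\PGL_2(\mathbb Q_p)$ the Haar measure for which $K_p=\PGL_2(\mathbb Z_p)$ has volume $1$. Let $\Phi_\phi$ and $\Phi_f$ be the matrix coefficients $\gamma\mapsto\langle\gamma v,v\rangle$ of unit newvectors $v$ in the local components at $p$ of $\phi$ and $f$. With $L_p$ and $\zeta_p$ denoting Euler factors, put
\[
I_p=\int_{G_p}\Phi_\phi(\gamma)|\Phi_f(\gamma)|^2\,d\gamma,\qquad
\tilde I_p=\frac{L_p(1,\ad\phi)\,L_p(1,\ad f)^2}{\zeta_p(2)^2\,L_p(\frac12,\phi)\,L_p(\frac12,\ad f\times\phi)}\,I_p .
\]

\begin{theorem}[Watson, Ichino]\label{thm:ichino}
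There is a constant $c_\phi$, depending only on $\phi$, such that
\[
|\bmu_f(\phi)|^2=c_\phi\,\frac{|\Gamma(k-\frac12+it_\phi)|^2}{\Gamma(k)^2}\,\frac{L(\frac12,\ad f\times\phi)}{L(1,\ad f)^2}\prod_{p\mid q}\tilde I_p .
\]
\end{theorem}

This is \cite[Theorem 1.1]{I}, with the archimedean factor supplied by \cite[Theorem 3]{W}. We have written $L(s,\phi\times f\times f)=L(s,\phi)L(s,\ad f\times\phi)$ and absorbed into $c_\phi$ every factor that does not involve $f$.

We need the standard values of the matrix coefficients, which we state on the $(p+1)$-regular tree $G_p/K_p$. Let $o$ be the vertex fixed by $K_p$. The Iwahori subgroup is the stabilizer of an oriented edge $\mathbf e$ starting at $o$. The local component of $f$ is an unramified twist of the Steinberg representation, and
\[
|\Phi_f(\gamma)|=p^{-n},
\]
where $n$ is the distance between the midpoints of $\mathbf e$ and $\gamma\mathbf e$; see \cite[\S7]{GoJ} or \cite[\S7]{II}. The spherical function satisfies $|\Phi_\phi|\le1$. It equals $1$ if $\gamma o=o$, and equals $\sqrt p\,\lambda_\phi(p)/(p+1)$ if $\gamma o$ is adjacent to $o$.

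\begin{lemma}\label{lem:local}
For $p\mid q$ we have $p\tilde I_p=1+O(1/p)$.
\end{lemma}

\begin{proof}
Put $u=\lambda_\phi(p)/\sqrt p=O(1)$. The integral $I_p$ is a sum over the oriented edges $\gamma\mathbf e$, each with weight $1/(p+1)$. For each $n\ge1$ there are $4p^n$ oriented edges at distance $n$ from $\mathbf e$. Together these contribute at most $\sum_{n\ge1}4p^{-n}$ in absolute value to $(p+1)I_p$. The two remaining edges, $\mathbf e$ and its reverse, contribute $1+up/(p+1)$. Thus
\[
pI_p=1+u+O(1/p).
\]
In the normalizing factor we have $L_p(1,\ad f)=\zeta_p(2)$ and $L_p(\frac12,\ad f\times\phi)^{-1}=1+O(1/p)$, while
\[
\frac{L_p(1,\ad\phi)}{L_p(\frac12,\phi)}=\frac{\zeta_p(1)}{(1+\beta_pp^{-1/2})(1+\beta_p^{-1}p^{-1/2})}=\frac{\zeta_p(1)}{1+u+1/p}.
\]
By \eqref{eq:maass} the denominator has absolute value at least $(1-2^{-1/4})^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:periods}]
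With $\theta=\sqrt{g(p)}-1$, the inequality $8(\theta+\frac18)^2\ge0$ reads $g(p)-1\ge-\frac18-7\theta^2$. So Lemma \ref{lem:L1} gives
\[
L(1,\ad f)^{-1}\ll e^{7D}(\log Q)^{1/8}.
\]
We shall also use $|\Gamma(k-\frac12+it)|\le\Gamma(k-\frac12)\ll k^{-1/2}\Gamma(k)$ for real $t$.

Let $\phi$ be a Maass eigencuspform, so that $\bmu(\phi)=0$. If $\phi$ is odd, then $\bmu_f(\phi)=0$ because $\rho$ is even. If $\phi$ is even, then Lemma \ref{lem:local} and \eqref{eq:primediv} give $\prod_{p\mid q}\tilde I_p\ll q^{-1}(\log\log Q)^{O(1)}$. By Theorem \ref{thm:ichino} and Lemma \ref{lem:Lvalues},
\[
|\bmu_f(\phi)|^2\ll\frac{\Delta(\log\log Q)^{O(1)}}{L(1,\ad f)^2}\ll e^{37D/2}(\log Q)^{-1/4}(\log\log Q)^{O(1)},
\]
which suffices.

Let $\phi$ be an incomplete Eisenstein series. By \eqref{eq:rs}, Lemma \ref{lem:Lvalues} and the classical bound $\zeta(\frac12+it)/\zeta(1+2it)\ll1+|t|$,
\[
\bmu_f(E(\tfrac12+it,\cdot))\ll\frac{(1+|t|)^4\Delta}{L(1,\ad f)}\ll(1+|t|)^4e^{23D/2}(\log Q)^{-3/8}.
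\]
Now integrate \eqref{eq:incomplete} against $\bmu_f$. The rapid decay of $\rho$ and $\hat\Psi$ justifies interchanging the integrals, and the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
By \eqref{eq:tight}, the standing hypothesis of Lemma \ref{lem:weyl} holds. Split the sequence in two according to whether
\[
D(f)\ge\tfrac1{200}\log\log Q .
\]
It is enough to treat each part that is infinite.

Where the inequality holds, \eqref{eq:offdiag} gives $M_f(l,Y)\ll_{l,Y}(\log Q)^{-1/400}$ for $l\ne0$. So condition (A) of Lemma \ref{lem:weyl} is satisfied.

Where it fails, Theorem \ref{thm:periods} gives
\[
\bmu_f(\phi)-\bmu(\phi)\ll_\phi(\log Q)^{3/50-1/9}\le(\log Q)^{-1/20}
\]
for Maass eigencuspforms and incomplete Eisenstein series $\phi$. So condition (B) is satisfied.

In both cases $\bmu_f\to\bmu$, which proves the theorem.\qed

\end{document}
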